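\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[headings]{fullpage}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\FH}{\mathrm{FH}}
\newcommand{\vnotimes}{\mathbin{\bar{\otimes}}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
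\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}

\title[Injective envelopes for quantum group actions]{Injective envelopes for actions of locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every continuous action of a locally compact quantum group on a C$^*$-algebra has an injective envelope.
For regular quantum groups, the resulting boundary theory detects amenability and is invariant under monoidal equivalence.
Both properties can fail without regularity: we construct a nonamenable quantum group whose continuous actions on unital C$^*$-algebras all have invariant states.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about equivariant injectivity and boundary actions for arbitrary locally compact quantum groups.

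Hamana constructed injective envelopes for operator systems~\cite{Ham79}, for actions of discrete groups~\cite{Ham85}, and for measurable coactions of Hopf--von Neumann algebras~\cite{Ham11}.
For a discrete group, the envelope of $\bC$ is the function algebra of the Furstenberg boundary.
Kalantar and Kennedy made this the basis of their work on C$^*$-simplicity~\cite{KK17}.

For \emph{continuous} actions of quantum groups, envelopes have been obtained one class at a time.
The envelope of $\bC$, called the Furstenberg--Hamana boundary, was constructed for discrete quantum groups by Kalantar, Kasprzak, Skalski, and Vergnioux~\cite{KKSV22}, and for Drinfeld doubles $D(G)$ of compact quantum groups by Habbestad, Hataishi, and Neshveyev~\cite{HHN22}.
Hataishi and Yamashita proved that every unital $D(G)$-C$^*$-algebra has an injective envelope, and that the boundary actions of $D(G)$ depend only on the monoidal equivalence class of $G$~\cite[Theorems A and 6.5]{HY22}.
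De Ro and Hataishi then treated actions of compact and of discrete quantum groups on operator systems~\cite{DRH23}.
For general locally compact quantum groups, De Ro studied injectivity in the measurable category~\cite{DR23}.

Hataishi and Yamashita point out that an extension of their theorem to other locally compact quantum groups calls for a supply of injective objects~\cite[Remark 3.7]{HY22}.
Theirs comes from averaging over the compact part of $D(G)$ and from the counit of its discrete part, and neither is available in general.
The obvious substitutes are also inadequate: in the measurable category, $L^\infty(\bG)$ is injective only if $\hat\bG$ is amenable, and $\cB(L^2(\bG))$ only if $\bG$ is amenable, see~\cite{Cra17,DR23}.

The paper is organized as follows.
Section~\ref{sec:prelim} collects conventions.
In Section~\ref{sec:env} we prove the existence theorem, with no assumption on the quantum group or on the algebra.

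\begin{theoremAlph}[Theorem~\ref{thm:main} and Corollary~\ref{cor:nonunital}]\label{thmA}
Let $\bG$ be a locally compact quantum group.
Every $\bG$-C$^*$-algebra, unital or not, has an injective envelope in the category of $\bG$-C$^*$-algebras.
\end{theoremAlph}

The case of $\bG = D(G)$ and unital algebras is~\cite[Theorem A]{HY22}.
The proof also covers operator systems, and coactions of arbitrary C$^*$-bialgebras.
The point is to admit continuous coactions that have a kernel.
In this larger category there are enough injective objects, and essentiality forces the kernel to vanish on the envelope.

In Section~\ref{sec:bdry} we consider the envelope $C(\partial_\FH \bG)$ of $\bC$, and prove a counterpart of~\cite[Theorem 6.5]{HY22}.

\begin{theoremAlph}[Theorems~\ref{thm:universal} and~\ref{thm:amen}]\label{thmB}
The $\bG$-boundaries are, up to isomorphism, the unital $\bG$-C$^*$-subalgebras of $C(\partial_\FH \bG)$.
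If $\bG$ is regular, then $C(\partial_\FH \bG) = \bC$ if and only if $\bG$ is amenable.
\end{theoremAlph}

\begin{theoremAlph}[Theorem~\ref{thm:monoidal}]\label{thmC}
Induction along a monoidal equivalence of regular locally compact quantum groups commutes with injective envelopes of unital algebras, and identifies the categories of boundary actions.
\end{theoremAlph}

Since Theorem~\ref{thmA} does not need regularity, one might expect to remove it from these two results as well.
Section~\ref{sec:example} shows that this is impossible.

\begin{theoremAlph}[Theorem~\ref{thm:example}]\label{thmD}
There is a nonamenable locally compact quantum group $\bG$ such that every unital $\bG$-C$^*$-algebra has an invariant state, so that $C(\partial_\FH \bG) = \bC$.
It is monoidally equivalent to a second countable locally compact group with nontrivial boundary.
\end{theoremAlph}

Thus the characterization of amenability by invariant measures on compact spaces does not extend to all locally compact quantum groups.
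The example is a Jordanian twist of a $p$-adic wreath product.
For general $\bG$, amenability is instead detected by an envelope formed among weakly continuous operator systems, which agrees with the one in Theorem~\ref{thmA} when $\bG$ is regular.

\section{Preliminaries}\label{sec:prelim}

We write $[S]$ for the closed linear span of $S$, and $\cB(H)$, $\cK(H)$, $\cM(A)$ for the bounded operators, the compact operators, and the multiplier algebra.
The symbol $\otimes$ between operator spaces denotes the minimal tensor product.

\subsection{Operator systems}

Operator spaces and operator systems are norm closed, and `ucp' means unital completely positive.
For a von Neumann algebra $M$ and an operator space $X \subset \cB(H)$, the \emph{Fubini product} is
\[
  M \vnotimes X = \{ z \in M \vnotimes \cB(H) \mid (\omega \otimes \id)(z) \in X \text{ for all } \omega \in M_* \}.
\]
A completely bounded map $\phi\colon X \to Y$ induces a unique map $\id \otimes \phi \colon M \vnotimes X \to M \vnotimes Y$ commuting with these slices.
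It is an $M$-bimodule map with the same cb-norm as $\phi$, and it is completely positive or completely isometric if $\phi$ is.
See~\cite[Section 2.1]{DR23} and~\cite[Section 2.1]{DRH23}.

If $e$ is a ucp idempotent on a unital C$^*$-algebra, its range is a C$^*$-algebra for the \emph{Choi--Effros product} $x \cdot y = e(xy)$, with the given unit, involution, and matrix norms~\cite{CE77}.
We use Hamana's minimality argument in the following form.

\begin{proposition}[{\cite[Proposition 2.1]{HHN22}}]\label{prop:minimal}
Let $S$ be a nonempty convex semigroup of linear contractions on a dual Banach space, closed under pointwise weak$^*$ limits.
Then $S$ contains an idempotent $e$ such that $e \psi e = e$ for all $\psi \in S$.
\end{proposition}

\subsection{Quantum groups}

Our references are~\cite{KV00,KV03}.
For a locally compact quantum group $\bG$ we write $M = L^\infty(\bG)$, $C = C_0(\bG)$, and $\hat M = L^\infty(\hat\bG)$.
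These algebras act on $L^2(\bG)$.
The coproduct $\Delta$ and the multiplicative unitary $W \in M \vnotimes \hat M$ satisfy
\[
  (\Delta \otimes \id)(W) = W_{13} W_{23}, \qquad C = [(\id \otimes \omega)(W) \mid \omega \in \hat M_*].
\]
On $\hat M$ we use the coproduct $\delta(y) = W (y \otimes 1) W^*$, the flip of the one in~\cite{KV03}, so that $(\id \otimes \delta)(W) = W_{12} W_{13}$.
The unitary antipodes $R$ and $\hat R$ are involutive $*$-antiautomorphisms of $M$ and $\hat M$ which reverse the coproducts, and $(R \otimes \hat R)(W) = W$.
Coproducts are \emph{ergodic}: if $\Delta(x)$ equals $x \otimes 1$ or $1 \otimes x$, then $x$ is a scalar.

The quantum group is \emph{amenable} if there is a state $m$ on $M$ with $(\id \otimes m)\Delta = m(\cdot) 1$.

Put $\cK = \cK(L^2(\bG))$.
The right regular representation $V \in \cM(\cK \otimes C)$ satisfies $\Delta(x) = V(x \otimes 1)V^*$.
If $\bG$ is \emph{regular} in the sense of~\cite{BS93}, then
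\begin{equation}\label{eq:regular}
  [(\cK \otimes 1) V (1 \otimes C)] = \cK \otimes C,
\end{equation}
see also the proof of~\cite[Proposition 5.8]{BSV03}.
Locally compact groups are regular, as are compact and discrete quantum groups.

\subsection{Actions}

A \emph{$\bG$-C$^*$-algebra} is a C$^*$-algebra $A$ with an injective nondegenerate $*$-homomorphism $\alpha \colon A \to \cM(C \otimes A)$ satisfying $(\Delta \otimes \id)\alpha = (\id \otimes \alpha)\alpha$ and the Podle\'s condition $[(C \otimes 1)\alpha(A)] = C \otimes A$.
We need a wider class of objects.

\begin{definition}
A \emph{$\bG$-system} is an operator system $X$ with a ucp map $\alpha \colon X \to M \vnotimes X$ such that $(\Delta \otimes \id)\alpha = (\id \otimes \alpha)\alpha$.
Put $x \lhd \omega = (\omega \otimes \id)\alpha(x)$ for $\omega \in M_*$, and $X_w = [X \lhd M_*]$.
We call $X$ \emph{faithful} if $\alpha$ is completely isometric, \emph{weakly continuous} if $X_w = X$, and \emph{continuous} if
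\begin{equation}\label{eq:podles}
  [(C \otimes 1)\alpha(X)] = C \otimes X.
\end{equation}
\end{definition}

Coassociativity says that $(x \lhd \omega) \lhd \mu = x \lhd (\omega * \mu)$, where $\omega * \mu = (\omega \otimes \mu)\Delta$.
A \emph{subsystem} is an operator subsystem stable under $\lhd$.
A \emph{morphism} $\phi\colon (X, \alpha) \to (Y, \beta)$ is a ucp map which is equivariant, that is, $\beta\phi = (\id \otimes \phi)\alpha$, or equivalently, $\phi$ commutes with $\lhd$.
An \emph{embedding} is a completely isometric morphism, and an \emph{invariant state} is a morphism to $\bC$.

The functionals $\omega(c\,\cdot)$ with $c \in C$ are dense in $M_*$.
Hence a closed subspace satisfying~\eqref{eq:podles} is stable under $\lhd$.
Moreover, for a C$^*$-algebra the Fubini map $\id \otimes \alpha$ and the strictly continuous one agree on $\alpha(A)$, as one sees after multiplying by $C \otimes 1$.
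So the unital $\bG$-C$^*$-algebras are exactly the faithful continuous $\bG$-systems for which $X$ is a C$^*$-algebra and $\alpha$ is multiplicative.

\begin{lemma}\label{lem:basic}
Let $X$ be a $\bG$-system and $\phi \colon X \to Y$ a morphism.
\begin{enumerate}
\item $X_w$ is the largest weakly continuous subsystem of $X$, and $\phi(X_w) \subset Y_w$.
\item If $X$ is continuous, then $X$ is weakly continuous and $[\phi(X)]$ is continuous.
\item If $\bG$ is regular, then $X_w$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Delta$ is injective, $[M_* * M_*] = M_*$, which gives (1).
For (2), apply the slice maps, respectively $\id \otimes \phi$, to~\eqref{eq:podles}.

Part (3) is the computation of~\cite[Proposition 5.8]{BSV03}.
For $\omega \in \cB(L^2(\bG))_*$ we have $\alpha(x \lhd \omega) = (\omega \otimes \id \otimes \id)(V_{12} \alpha(x)_{13} V_{12}^*)$.
Taking closed spans over all $\omega$, and using $(\cK \otimes C)V = \cK \otimes C$ and then the adjoint of~\eqref{eq:regular}, we get
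\[
  [(C \otimes 1)\alpha(X_w)] = \bigl[(\omega \otimes \id \otimes \id)\bigl(\alpha(X)_{13} ((1 \otimes C) V^* (\cK \otimes 1))_{12}\bigr)\bigr] = C \otimes X_w. \qedhere
\]
\end{proof}

\section{Injective envelopes for \texorpdfstring{$\bG$-C$^*$}{G-C*}-algebras}\label{sec:env}

\begin{definition}
Fix a class of $\bG$-systems.
A member $I$ is \emph{injective} if, for members $Y$ and $Y'$, every morphism $Y \to I$ extends along every embedding $Y \to Y'$.
An \emph{injective envelope} of a member $X$ is an embedding $j$ of $X$ into an injective member $I$ which is \emph{essential}: a morphism $\psi$ from $I$ to a member is an embedding whenever $\psi j$ is.
\end{definition}

We first construct an envelope among all $\bG$-systems, following Hamana's method~\cite{Ham79,Ham11}.
The starting point is the standard injective module obtained by adjoining a unit to $M_*$, cf.~\cite{Cra17,DR23}.
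What matters here is that this module is a von Neumann algebra with a multiplicative coaction.
For a Hilbert space $H$, put
\[
  N = (M \vnotimes \cB(H)) \oplus \cB(H), \qquad \beta(z, T) = ((\Delta \otimes \id)(z), z) \in M \vnotimes N.
\]
Then $\beta$ is a normal unital $*$-homomorphism with kernel $0 \oplus \cB(H)$.
It is coassociative because $\Delta$ is.

\begin{lemma}\label{lem:N}
For a $\bG$-system $(Y, \alpha)$, the map $\phi \mapsto \hat\phi = ((\id \otimes \phi)\alpha, \phi)$ is a bijection from the ucp maps $Y \to \cB(H)$ onto the morphisms $Y \to N$.
Consequently $N$ is injective among all $\bG$-systems.
\end{lemma}

\begin{proof}
A ucp map $(\psi, \phi) \colon Y \to N$ is equivariant if and only if
\[
  (\Delta \otimes \id)\psi = (\id \otimes \psi)\alpha \quad \text{and} \quad \psi = (\id \otimes \phi)\alpha.
\]
The second equation implies the first by the coassociativity of $\alpha$.
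The bijection respects precomposition with morphisms, so injectivity follows from Arveson's extension theorem.
\end{proof}

The subspace $N_w$ is not a suitable continuous part of $N$.
For nonregular quantum groups, such spans of slices can fail to be algebras, and can fail the Podle\'s condition~\cite[Section 5]{BSV03}.
We use the following instead.

\begin{lemma}\label{lem:R}
The system $N$ has a largest continuous subsystem $\cR(N)$.
It is a C$^*$-subalgebra, and it contains the range of every morphism from a continuous $\bG$-system to $N$.
\end{lemma}

\begin{proof}
If closed subspaces $Y_1, Y_2 \subset N$ satisfy~\eqref{eq:podles}, then so does $[Y_1 Y_2]$, because
\[
  [(C \otimes 1)\beta(Y_1)\beta(Y_2)] = [(1 \otimes Y_1)(C \otimes 1)\beta(Y_2)] = C \otimes [Y_1 Y_2].
\]
The condition also passes to closed linear spans of families of subspaces.
Therefore the C$^*$-algebra $\cR(N)$ generated by all continuous subsystems is continuous.
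The last assertion follows from Lemma~\ref{lem:basic}(2).
\end{proof}

Now let $(X, \alpha)$ be a $\bG$-system, with $X \subset \cB(H)$.
If $X$ is a C$^*$-algebra, we take it to be a unital C$^*$-subalgebra.
By Lemma~\ref{lem:N}, the map $j(x) = (\alpha(x), x)$ is an embedding of $X$ into $N$.
Let $S$ be the convex semigroup of morphisms $\psi \colon N \to N$ with $\psi j = j$.
The maps $z \mapsto z \lhd \omega$ on $N$ are normal, so $S$ is closed under pointwise weak$^*$ limits.
Choose $e \in S$ as in Proposition~\ref{prop:minimal}, and put $J = e(N)$.

\begin{proposition}\label{prop:J}
The system $J$ is injective among all $\bG$-systems.
Let $Y$ be a subsystem with $j(X) \subset Y \subset J$.
\begin{enumerate}
\item The inclusion is the only morphism $Y \to J$ fixing $j(X)$ pointwise.
\item A morphism $\psi$ from $Y$ to any $\bG$-system is an embedding if $\psi j$ is.
\item If $X$ is faithful, then so is $Y$.
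\end{enumerate}
\end{proposition}

\begin{proof}
As a retract of $N$, the system $J$ is injective.

(1) Such a morphism $\theta$ extends to an element $\tilde\theta \in S$.
For $y \in Y$ we get $\theta(y) = e \tilde\theta e(y) = y$.

(2) Let $Y'$ be the target of $\psi$.
By injectivity there is a morphism $\eta \colon Y' \to J$ with $\eta \psi j = j$.
By (1), $\eta\psi$ is the inclusion, so $\psi$ is completely isometric.

(3) Coassociativity says that $\beta$ is a morphism from $Y$ to the $\bG$-system $(M \vnotimes N, \Delta \otimes \id)$.
If $X$ is faithful, then $\beta j = (\id \otimes j)\alpha$ is completely isometric, and (2) applies.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\bG$ be a locally compact quantum group and $X$ a faithful continuous $\bG$-system.
Then $\cI_\bG(X) = J \cap \cR(N)$ is a unital $\bG$-C$^*$-algebra for the Choi--Effros product, and $j \colon X \to \cI_\bG(X)$ is an injective envelope among continuous $\bG$-systems.

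If $X$ is a unital $\bG$-C$^*$-algebra, then $j$ is a $*$-homomorphism, and is an injective envelope among unital $\bG$-C$^*$-algebras.
In either class, the envelope is unique up to a unique isomorphism compatible with the embeddings of $X$.
\end{theorem}

\begin{proof}
Write $I = \cI_\bG(X)$.
By Lemma~\ref{lem:R}, $e$ maps $\cR(N)$ into itself and $j(X) \subset \cR(N)$.
Thus $I = e(\cR(N))$ contains $j(X)$.
It is continuous by Lemma~\ref{lem:basic}(2), faithful by Proposition~\ref{prop:J}(3), and a C$^*$-algebra for the product $x \cdot y = e(xy)$.

Let us check that the coaction is multiplicative for this product.
Take a faithful unital representation $\pi$ of $(I, \cdot)$, and put $\gamma = (\id \otimes \pi)\beta|_I$.
We have
\[
  (\id \otimes \pi e)(uv) = (\id \otimes \pi)(u)\,(\id \otimes \pi)(v) \qquad (u, v \in C \otimes I),
\]
where $uv$ is computed in $C \otimes \cR(N)$.
Indeed, this holds for elementary tensors, and both sides are continuous.
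Given $x, y \in I$ and $c, d \in C$, condition~\eqref{eq:podles} and its adjoint allow us to take $u = (c \otimes 1)\beta(x)$ and $v = \beta(y)(d \otimes 1)$.
Since $e$ is equivariant, we obtain
\[
  (c \otimes 1)\gamma(x \cdot y)(d \otimes 1) = (c \otimes 1)\gamma(x)\gamma(y)(d \otimes 1).
\]
Hence $\gamma$ is multiplicative, and $I$ is a unital $\bG$-C$^*$-algebra.

Let $Y \to Y'$ be an embedding of continuous systems.
A morphism $Y \to I$ extends to a morphism $Y' \to J$, whose range lies in $\cR(N)$ by Lemma~\ref{lem:R}.
So $I$ is injective, and $j$ is essential by Proposition~\ref{prop:J}(2).
If $X$ is a $\bG$-C$^*$-algebra, then $j \colon X \to N$ is multiplicative, and $j(x) \cdot j(y) = e(j(xy)) = j(xy)$.

Let $I'$ be another envelope.
Injectivity gives morphisms $\phi \colon I' \to I$ and $\psi \colon I \to I'$ compatible with the embeddings of $X$.
Then $\phi\psi = \id$ by Proposition~\ref{prop:J}(1), and $\phi$ is an embedding by essentiality.
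Thus $\phi = \psi^{-1}$ is a complete order isomorphism, and this formula shows that it is unique.
If $I'$ is a C$^*$-algebra, such a map is automatically a $*$-isomorphism.
\end{proof}

For possibly nonunital $\bG$-C$^*$-algebras we define envelopes in the same way, with the equivariant completely positive contractions as morphisms.

\begin{corollary}\label{cor:nonunital}
Let $A$ be a $\bG$-C$^*$-algebra, and let $A^+ = A + \bC 1 \subset \cM(A)$.
Then $\cI_\bG(A^+)$ is an injective envelope of $A$ among all $\bG$-C$^*$-algebras.
\end{corollary}

\begin{proof}
As $A$ is an essential ideal of $A^+$, the extended coaction is injective, and $A^+$ is a unital $\bG$-C$^*$-algebra.
Choose $H$ so that $A$ acts nondegenerately, and put $I = \cI_\bG(A^+)$.

We use the following observation twice.
Let $\rho$ be a complete contraction from a unital C$^*$-algebra to a von Neumann algebra, and suppose that $\rho(d_i) \to 1$ in the weak$^*$ topology for some elements $0 \le d_i \le 1$.
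Then $\norm{1 - 2 d_i} \le 1$ gives $\norm{2 - \rho(1)} \le 1$.
Since $1$ is an extreme point of the unit ball, $\rho(1) = 1$, and $\rho$ is ucp.

Let $\iota \colon D \to D'$ be a completely positive complete isometry of C$^*$-algebras, and $\phi \colon D \to \cB(H)$ a completely positive contraction.
Write $\phi = v^* \pi(\cdot) v$ with $\pi$ a nondegenerate representation and $\norm{v} \le 1$.
By Wittstock's theorem, $\pi \iota^{-1}$ extends to a complete contraction $\rho$ on the unitization of $D'$.
The observation, applied to the image of an approximate unit of $D$, shows that $\rho$ is ucp.
So $\phi$ extends along $\iota$ to the completely positive contraction $v^* \rho(\cdot) v$.
The bijection of Lemma~\ref{lem:N} holds for completely positive contractions with the same proof.
For a $\bG$-C$^*$-algebra $D$, the subsystem $[\hat\phi(D)] + \bC 1$ is continuous.
Hence $\cR(N)$ has the required extension property, and so does its retract $I$.

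Finally, let $\psi \colon I \to D$ be a morphism with $\psi j|_A$ completely isometric.
Choose a morphism $\eta \colon D \to I$ with $\eta\psi j = j$ on $A$.
For an approximate unit $(u_i)$ of $A$ we have $j(u_i) \to 1$ strongly in $N$.
By the observation $\eta\psi$ is unital, so it fixes $j(A^+)$.
By Proposition~\ref{prop:J}(1) it is the identity, and $\psi$ is completely isometric.
\end{proof}

\begin{remark}
These proofs only use that $\Delta$ is a coassociative normal unital $*$-homomorphism and that $C$ is a weak$^*$ dense C$^*$-subalgebra of $M$.
Taking $M = C^{**}$, they apply to the injective continuous coactions of any C$^*$-algebra $C$ with a nondegenerate coassociative coproduct.
This includes the universal form of a quantum group.

By~\cite[Proposition 3.2]{NV10}, the Yetter--Drinfeld C$^*$-algebras over $\bG$ are the C$^*$-algebras with an action of the Drinfeld double $D(\bG)$.
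So they have injective envelopes for every locally compact $\bG$.
\end{remark}

\begin{remark}\label{rem:weak}
Let $X$ be faithful and weakly continuous.
By Lemma~\ref{lem:basic}(1) and Proposition~\ref{prop:J}, the system $\cI^w_\bG(X) = J_w$ is an injective envelope of $X$ among faithful weakly continuous $\bG$-systems.
It is unique by the argument in Theorem~\ref{thm:main}.
If $X$ is continuous, then $\cI_\bG(X)$ is the largest continuous subsystem of $\cI^w_\bG(X)$.
For regular $\bG$ the two are equal, by Lemma~\ref{lem:basic}(3).
\end{remark}

\section{Boundary theory for locally compact quantum groups}\label{sec:bdry}

The next definition and theorem extend those of~\cite{KKSV22,HHN22} for discrete quantum groups and Drinfeld doubles.

\begin{definition}
A unital $\bG$-C$^*$-algebra is a \emph{$\bG$-boundary} if every morphism from it to a unital $\bG$-C$^*$-algebra is an embedding.
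The \emph{Furstenberg--Hamana boundary} is $C(\partial_\FH \bG) = \cI_\bG(\bC)$.
\end{definition}

\begin{theorem}\label{thm:universal}
Every unital $\bG$-C$^*$-subalgebra of $C(\partial_\FH \bG)$ is a $\bG$-boundary.
Conversely, a $\bG$-boundary $A$ has a unique morphism to $C(\partial_\FH \bG)$, and this morphism is an injective $*$-homomorphism.
\end{theorem}

\begin{proof}
The first claim is Proposition~\ref{prop:J}(2) for $X = \bC$.

For the converse, fix a morphism $\psi \colon \cI_\bG(\bC) \to \cI_\bG(A)$.
By injectivity, morphisms $A \to \cI_\bG(\bC)$ exist, and each extends to a morphism $\phi$ on $\cI_\bG(A)$.
Since $A$ is a boundary, essentiality shows that $\phi$ is an embedding.
By Proposition~\ref{prop:J}(1) we have $\phi\psi = \id$.
So $\phi = \psi^{-1}$ is uniquely determined, and it is a $*$-isomorphism.
\end{proof}

\begin{theorem}\label{thm:amen}
Let $\bG$ be a locally compact quantum group.
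\begin{enumerate}
\item $C(\partial_\FH \bG) = \bC$ if and only if every unital $\bG$-C$^*$-algebra has an invariant state.
\item $\cI^w_\bG(\bC) = \bC$ if and only if $\bG$ is amenable.
\end{enumerate}
If $\bG$ is regular, all four conditions are equivalent.
\end{theorem}

\begin{proof}
If $\bC$ is injective in a class, then every member has an invariant state.
Conversely, an invariant state on the envelope of $\bC$ is an embedding by essentiality, so the envelope is $\bC$.
This proves (1), and reduces (2) to the existence of invariant states on faithful weakly continuous systems.

Suppose that $m$ is an invariant state on $(M, \Delta)$.
For any state $\phi$ on a $\bG$-system $(Y, \alpha)$, the map $(\id \otimes \phi)\alpha \colon Y \to M$ is a morphism.
Composing it with $m$ gives an invariant state on $Y$.

Conversely, let $m_0$ be an invariant state on $M_w$.
For $x \in M$ we have $\Delta(x) \in M \vnotimes M_w$, and $y = (\id \otimes m_0)\Delta(x)$ satisfies
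\[
  (\omega \otimes \mu)\Delta(y) = m_0((x \lhd \omega) \lhd \mu) = \omega(y)\mu(1) \qquad (\omega, \mu \in M_*).
\]
By ergodicity, $y = m(x)1$ for a scalar $m(x)$.
Then $m$ is a state extending $m_0$, and $m(x \lhd \omega) = \omega(y) = \omega(1)m(x)$.
So $\bG$ is amenable.
The last assertion follows from Remark~\ref{rem:weak}.
\end{proof}

\subsection{Monoidal invariance}

A monoidal equivalence of $\bG_0$ and $\bG_1$ is encoded by a co-linking quantum groupoid~\cite{DC09,BC17}.
We only use the following part of its structure.
There are von Neumann algebras $M_{ij}$ and injective normal unital $*$-homomorphisms
\[
  \Delta_{ij}^k \colon M_{ij} \to M_{ik} \vnotimes M_{kj}, \qquad (\Delta_{ik}^l \otimes \id)\Delta_{ij}^k = (\id \otimes \Delta_{lj}^k)\Delta_{ij}^l \qquad (i, j, k, l \in \{0, 1\}),
\]
such that $(M_{ii}, \Delta_{ii}^i)$ is $\bG_i$.
For $\omega \in (M_{ik})_*$ and $\mu \in (M_{kj})_*$, put $\omega * \mu = (\omega \otimes \mu)\Delta_{ij}^k$.
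For each $k$, these functionals span a dense subspace of $(M_{ij})_*$, because $\Delta_{ij}^k$ is injective.

Let $i \neq j$, and let $(X, \alpha)$ be a $\bG_i$-system.
Following Baaj and Crespo, put
\begin{gather*}
  \tilde\alpha = (\Delta_{ii}^j \otimes \id)\alpha, \qquad x_\omega = (\omega \otimes \id \otimes \id)\tilde\alpha(x) \qquad (\omega \in (M_{ij})_*), \\
  \Ind X = [x_\omega \mid x \in X,\ \omega \in (M_{ij})_*] \subset M_{ji} \vnotimes X,
\end{gather*}
and give $M_{ji} \vnotimes X$ the faithful coaction $\Delta_{ji}^j \otimes \id$ of $\bG_j$.
They prove that if $\bG_0$ and $\bG_1$ are regular and $X$ is a $\bG_i$-C$^*$-algebra, then $\Ind X$ is a $\bG_j$-C$^*$-algebra~\cite[Section 4]{BC17}.
(They use right actions; we pass to the opposite coproducts.)

\begin{theorem}\label{thm:monoidal}
Let $\bG_0$ and $\bG_1$ be monoidally equivalent.
\begin{enumerate}
\item We have $\Ind \cI^w_{\bG_0}(X) \cong \cI^w_{\bG_1}(\Ind X)$ for every faithful weakly continuous $\bG_0$-system $X$.
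In particular, $\bG_0$ is amenable if and only if $\bG_1$ is.
\item If $\bG_0$ and $\bG_1$ are regular, then $\Ind \cI_{\bG_0}(A) \cong \cI_{\bG_1}(\Ind A)$ for every unital $\bG_0$-C$^*$-algebra $A$.
Moreover, $\Ind$ is an equivalence between the categories of $\bG_0$-boundaries and of $\bG_1$-boundaries.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be a faithful weakly continuous $\bG_i$-system.
Coassociativity gives
\[
  x_\omega \lhd \mu = x_{\omega * \mu}, \qquad (x_\omega)_\nu = \tilde\alpha(x \lhd (\omega * \nu)), \qquad (\Delta_{ij}^i \otimes \id \otimes \id)\tilde\alpha = (\id \otimes \tilde\alpha)\alpha
\]
for $\mu \in (M_{jj})_*$ and $\nu \in (M_{ji})_*$.
By the first identity, $\Ind X$ is a faithful weakly continuous $\bG_j$-system.
By the other two, $\tilde\alpha$ is an isomorphism of $X$ onto $\Ind \Ind X$.

For a morphism $\phi$ we have $(\id \otimes \phi)(x_\omega) = \phi(x)_\omega$.
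So $\Ind$ is a functor preserving embeddings, and $\tilde\alpha$ is natural in $X$.
Thus $\Ind$ is an equivalence between the categories of faithful weakly continuous systems, which preserves and reflects embeddings.
It therefore preserves injective envelopes.
Since $\Ind \bC = \bC$, the rest of (1) follows from Theorem~\ref{thm:amen}(2).

In the regular case, the result of Baaj and Crespo shows that this equivalence restricts to the unital C$^*$-algebras.
Envelopes and boundaries are defined in terms of morphisms and embeddings, so (2) follows.
\end{proof}

\section{A nonamenable quantum group with trivial boundary}\label{sec:example}

We will twist a locally compact group $G$ along a copy $B$ of the $p$-adic $ax+b$ group.
Untwisting a continuous action of the resulting quantum group gives an operator system with an action of $G$.
The Podle\'s condition will prevent this system from having equivariant completely bounded maps into the infinite dimensional irreducible representation of $B$.
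We then choose $G$ with a boundary on which $B$ acts by a Bernoulli shift, so that such maps detect every nonconstant function.

\subsection{Cocycle twists}

Let $\bG_0$ be a locally compact quantum group with dual $(\hat M, \delta)$.
Let $\Omega \in \hat M \vnotimes \hat M$ be a \emph{dual cocycle}, that is, a unitary with
\[
  \Omega_{12} (\delta \otimes \id)(\Omega) = \Omega_{23} (\id \otimes \delta)(\Omega).
\]
By a theorem of De Commer~\cite{DC09,DC11}, $(\hat M, \Omega\delta(\cdot)\Omega^*)$ is the dual of a locally compact quantum group $\bG_1$ which is monoidally equivalent to $\bG_0$.
We identify $L^2(\bG_0)$ and $L^2(\bG_1)$ as standard representations of $\hat M$, and call this space $L^2$.

Let $W^{00}$ and $W^{11}$ be the two multiplicative unitaries.
For $i, j \in \{0, 1\}$ put
\[
  \delta^{ij} = \Omega^i \delta(\cdot) \Omega^{-j}, \qquad W^{ij} = \Omega^{i-j} W^{jj},
\]
where the exponents of $\Omega$ are powers.
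Then
\begin{equation}\label{eq:implement}
  \delta^{ij}(y) = W^{ik} (y \otimes 1) (W^{jk})^* \qquad (y \in \hat M,\ k \in \{0, 1\}).
\end{equation}

An \emph{$(i,j)$-corepresentation} is a unitary $U \in \cB(K_U) \vnotimes \hat M$, with $K_U$ a nonzero Hilbert space, such that $(\id \otimes \delta^{ij})(U) = U_{12} U_{13}$.
If $U'$ is a $(j,k)$-corepresentation, then $U \boxtimes U' = U_{13} U'_{23}$ is an $(i,k)$-corepresentation on $K_U \otimes K_{U'}$.

The unitary $W^{ij}$ is an $(i,j)$-corepresentation.
Indeed, $\Theta = \Omega^{i-j}$ is a cocycle for $\delta^{jj}$, so
\[
  W^{ij}_{12} W^{ij}_{13} = \Theta_{12} (\delta^{jj} \otimes \id)(\Theta) W^{jj}_{12} W^{jj}_{13} = \Theta_{23} (\id \otimes \delta^{jj})(\Theta W^{jj}) = (\id \otimes \delta^{ij})(W^{ij}).
\]
By~\eqref{eq:implement}, every $(i,j)$-corepresentation $U$ satisfies the absorption identity
\begin{equation}\label{eq:absorb}
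  U \boxtimes W^{jk} = U_{12}^* W^{ik}_{23} U_{12}.
\end{equation}

Now fix a unital $\bG_1$-C$^*$-algebra $(A, \alpha)$ with $A \subset \cB(H_0)$.
Let $\hat M$ act on the first factor of $H = L^2 \otimes H_0$, and identify $A$ with $\alpha(A) \subset \cB(H)$.
For a corepresentation $U$, an operator $x \in \cB(H)$, and an operator system $Y \subset \cB(H)$, put
\[
  \alpha_U(x) = U^* (1 \otimes x) U, \qquad Y \cdot U = [(\omega \otimes \id)\alpha_U(Y) \mid \omega \in \cB(K_U)_*].
\]
The map $\alpha_{W^{ii}}$ makes $\cB(H)$ a $\bG_i$-system, and $\alpha_{W^{11}}$ restricts to the given coaction on $A$.
We have $(\id \otimes \alpha_{U'})\alpha_U = \alpha_{U \boxtimes U'}$.
For an $(i,j)$-corepresentation $U$, identity~\eqref{eq:absorb} therefore gives
\begin{equation}\label{eq:absorb2}
  (\id \otimes \alpha_{W^{jk}})\alpha_U(x) = U_{12}^* \alpha_{W^{ik}}(x)_{23} U_{12}.
\end{equation}
Taking slices, we obtain
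\begin{equation}\label{eq:calculus}
  (Y \cdot U) \cdot U' = Y \cdot (U \boxtimes U'), \qquad (Y \cdot U) \cdot W^{jk} = Y \cdot W^{ik}.
\end{equation}

Define the \emph{untwisted system} $X = A \cdot W^{10}$; this is a version of the deformation studied in~\cite{NT14}.
By~\eqref{eq:calculus} and the weak continuity of $A$,
\begin{equation}\label{eq:X}
  X \cdot W^{00} = X, \qquad X \cdot W^{01} = A.
\end{equation}
In particular, $X$ is a weakly continuous $\bG_0$-system.

\begin{lemma}\label{lem:transfer}
If $X$ has a $\bG_0$-invariant state $m$, then $A$ has a $\bG_1$-invariant state.
\end{lemma}

\begin{proof}
Consider the ucp map $\sigma = (\id \otimes m)\alpha_{W^{10}} \colon A \to \cB(L^2)$.
Let $U$ be a $(1,0)$-corepresentation with $A \cdot U \subset X$.
Applying $m$ to the last leg of~\eqref{eq:absorb2} with $k = 0$, we get
\begin{equation}\label{eq:sigma}
  (\id \otimes m)\alpha_U(a) \otimes 1 = U^* (1 \otimes \sigma(a)) U \qquad (a \in A).
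\end{equation}

For $U = W^{10}$ this reads $W^{10} (\sigma(a) \otimes 1) (W^{10})^* = 1 \otimes \sigma(a)$.
The left hand side lies in $\cB(L^2) \vnotimes \hat M$, so $\sigma(a) \in \hat M$.
Then $\delta^{11}(\sigma(a)) = 1 \otimes \sigma(a)$ by~\eqref{eq:implement}, and $\sigma(a)$ is a scalar by ergodicity.
So $\sigma$ is a state.
For $U = W^{11} \boxtimes W^{10}$, identity~\eqref{eq:sigma} now says that $(\id \otimes \sigma)\alpha_{W^{11}}(a) = \sigma(a) 1$.
\end{proof}

The next lemma is where the Podle\'s condition enters.
Its proof is the usual argument for restricting a continuous action along a homomorphism, cf.~\cite{Kus01,MRW12}.

\begin{lemma}\label{lem:compact}
For every $(1,1)$-corepresentation $U$, we have
\[
  [(\cK(K_U) \otimes 1)\alpha_U(A)] = \cK(K_U) \otimes A.
\]
In particular, $A \cdot U = A$.
\end{lemma}

\begin{proof}
In this proof $M$, $C$, $W$, $R$, $\hat R$ refer to $\bG_1$, and $\cK = \cK(K_U)$.
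Let $\tau$ be a transposition of $\cB(K_U)$.
Since $\hat R$ reverses both product and coproduct, $U^c = (\tau \otimes \hat R)(U)$ is again a $(1,1)$-corepresentation.
By~\eqref{eq:absorb}, the normal $*$-homomorphism $\gamma'(y) = (U^c)^* (1 \otimes y) U^c$ satisfies $(\gamma' \otimes \id)(W) = U^c_{13} W_{23}$.
Hence it maps $M$ into $\cB(K_U) \vnotimes M$.

Let $\gamma \colon M \to M \vnotimes \cB(K_U)$ be $(\tau \otimes R)\gamma' R$ followed by the flip.
Using $(R \otimes \hat R)(W) = W$, we find
\[
  (\gamma \otimes \id)(W) = W_{13} U_{23}, \qquad \text{and hence} \qquad (\gamma \otimes \id)\alpha_W = (\id \otimes \alpha_U)\alpha_W.
\]
As $U (\cK \otimes \cK(L^2)) = \cK \otimes \cK(L^2)$, we have
\[
  [\gamma(C)(1 \otimes \cK)] = \bigl[(\id \otimes \id \otimes \omega)\bigl(W_{13} U_{23} (1 \otimes \cK \otimes \cK(L^2))\bigr) \bigm| \omega \in \cB(L^2)_*\bigr] = C \otimes \cK.
\]
Using the adjoint of this equality, and the Podle\'s condition for $A$ twice, we obtain
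\begin{align*}
  C \otimes [(\cK \otimes 1)\alpha_U(A)]
  &= [(C \otimes \cK \otimes 1)(\id \otimes \alpha_U)\alpha_W(A)] \\
  &= \bigl[(1 \otimes \cK \otimes 1)(\gamma \otimes \id)\bigl((C \otimes 1)\alpha_W(A)\bigr)\bigr] \\
  &= [(1 \otimes \cK)\gamma(C)] \otimes A = C \otimes \cK \otimes A.
\end{align*}
Slicing the first leg proves the lemma.
\end{proof}

\subsection{The Jordanian twist}

Let $F = \mathbb{Q}_p$, with the Haar measure giving $\bZ_p$ mass $1$, and fix a nontrivial character $\chi$ of $F$.
Let $B = F^\times \ltimes F$ be the group of affine transformations of $F$.
It acts irreducibly on $K = L^2(F)$: the translation by $v$ acts as multiplication by $\chi(v\,\cdot)$, and the dilation by $q$ acts as
\[
  (d_q f)(s) = |q|^{1/2} f(qs).
\]

If a unitary representation of $B$ has no nonzero translation invariant vector, then the spectral measure of the translations is carried by $F^\times$.
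By the Stone--von Neumann--Mackey theorem~\cite{Mac49}, such a representation is a multiple of $K$.
This applies to the regular representation of any locally compact group $G$ containing $B$ as a closed subgroup.
We can therefore identify
\[
  \cB(K) = W^*(B) \subset W^*(G).
\]
We write $\lambda_g$ for the canonical unitaries in these group von Neumann algebras.
Then $\delta(d_q) = d_q \otimes d_q$, and $\delta(h)(r, t) = h(r + t)$ for $h \in L^\infty(F)$.

Define $\Omega \in \cB(K) \vnotimes L^\infty(F)$ to be the almost everywhere defined function $r \mapsto d_{1+r}$, that is,
\begin{equation}\label{eq:Omega}
  (\Omega \zeta)(s, r) = |1 + r|^{1/2} \zeta((1 + r)s, r) \qquad (\zeta \in K \otimes K).
\end{equation}
This is the Jordanian twist of Coll--Gerstenhaber--Giaquinto and Ogievetsky.
Its analytic form is due to Stachura~\cite{Sta13} over $\mathbb{R}$, and to Bieliavsky, Gayral, Neshveyev, and Tuset~\cite{BGNT21} for a class of groups that includes $B$.
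The latter authors identify the twisted quantum group with a bicrossed product of the kind studied in~\cite{BSV03}.
We verify what we need directly from~\eqref{eq:Omega}.

\begin{lemma}\label{lem:cocycle}
The unitary $\Omega$ is a dual cocycle on $B$, and $\Xi = \Omega \Omega_{21}^*$ is a $(1,1)$-corepresentation on $K$.
\end{lemma}

\begin{proof}
We have $(\delta \otimes \id)(\Omega) = \Omega_{13}\Omega_{23}$, and $(\id \otimes \delta)(\Omega)$ is the function $(r, t) \mapsto d_{1+r+t}$.
Conjugation by $\Omega_{23}$ replaces $r$ by $(1+t)r$, and $1 + (1+t)r + t = (1+r)(1+t)$.
Hence
\begin{equation}\label{eq:bichar}
  \Omega_{23} (\id \otimes \delta)(\Omega) \Omega_{23}^* = \Omega_{12}\Omega_{13},
\end{equation}
which is the cocycle identity.

Two copies of $\Omega$ commute if they share only their first leg, or only their second leg.
Thus $\Omega_{12}\Omega_{13}$, like $(\id \otimes \delta)(\Omega)$, is symmetric in the last two legs.
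Comparing~\eqref{eq:bichar} with its flip, we see that $\Xi_{23}$ commutes with $\Omega_{12}\Omega_{13}$.
After relabelling, $\Xi_{13}$ commutes with $\Omega_{23}\Omega_{21}$.
Therefore
\begin{align*}
  (\id \otimes \delta^{11})(\Xi) &= \Omega_{12}\Omega_{13}\,\Omega_{23}\Omega_{31}^*\Omega_{21}^*\Omega_{23}^*
  = \Omega_{12}\Omega_{23}\,\Xi_{13}\,(\Omega_{23}\Omega_{21})^* \\
  &= \Omega_{12}\Omega_{21}^*\,\Xi_{13} = \Xi_{12}\Xi_{13}. \qedhere
\end{align*}
\end{proof}

The following lemma expresses the nonregularity of this twist.

\begin{lemma}\label{lem:nonregular}
Let $f \in K$.
Suppose that $\norm{(k \otimes 1)\Xi^*(\psi_n \otimes f)} \to 0$ for every $k \in \cK(K)$ and every weakly null sequence $(\psi_n)$ in $K$.
Then $f = 0$.
\end{lemma}

\begin{proof}
Put $w = (1+s)(1+r) - s$.
From~\eqref{eq:Omega} we compute
\[
  (\Xi^* \zeta)(s, r) = \frac{|1+s|^{1/2}}{|w|^{1/2}}\, \zeta\Bigl(\frac{s}{w}, (1+s)r\Bigr), \qquad 1 + \frac{s}{w} = \frac{(1+s)(1+r)}{w}.
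\]
For $\epsilon \in p^{\bZ}$, let $\psi_\epsilon$ be $\epsilon^{-1/2}$ times the indicator function of the ball $\{ r \mid |1+r| \le \epsilon \}$.
These unit vectors tend weakly to $0$ as $\epsilon \to 0$.

Fix $\kappa \in p^{\bZ}$, and let $\phi \in K$ vanish outside $E_\kappa = \{ s \mid |1+s| = \kappa |s| \}$.
If $s \in E_\kappa$ and $|1+r| < \kappa^{-1}$, the ultrametric inequality gives $|w| = |s|$, and so $|1 + s/w| = \kappa |1+r|$.
Consequently, for $\epsilon < \kappa^{-1}$,
\[
  \bigl(\Xi^*(\psi_{\kappa\epsilon} \otimes f), \phi \otimes \psi_\epsilon\bigr)
  = \frac{1}{\epsilon} \int_{|1+r| \le \epsilon} \int_F f((1+s)r)\, \overline{\phi(s)} \, ds \, dr.
\]
As $\epsilon \to 0$, the left hand side tends to $0$ by assumption.
The inner integral is continuous in $r \in F^\times$, so the right hand side tends to $\int_F f(-1-s)\overline{\phi(s)}\,ds$.
The sets $E_\kappa$ cover $F \setminus \{0, -1\}$, hence $f = 0$.
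\end{proof}

Now let $\bG_0 = G$ be a locally compact group containing $B$ as a closed subgroup, and let $\bG_1 = G_\Omega$ be its twist by $\Omega$.
Keep $A$ and $X$ as above.
By~\eqref{eq:X}, $X$ is the closed span of elements $\int_G h(g) \lambda_g^* x \lambda_g \, dg$ with $h \in L^1(G)$ and $x \in X$.
So $\Ad \lambda$ is a pointwise norm continuous action of $G$ on $X$.

A $(0,0)$-corepresentation $U$ has the form $(\pi \otimes \id)(W^{00})$ for a nondegenerate representation $\pi$ of $C_0(G)$, see~\cite{Kus01}, and $W^{00}$ is the function $g \mapsto \lambda_g$.
Thus, with $\mu$ the measure corresponding to $\omega\pi$,
\begin{equation}\label{eq:classical}
  (\omega \otimes \id)\alpha_U(x) = \int_G \lambda_g^* x \lambda_g \, d\mu(g), \qquad (\omega \otimes \id)(U^*) = \int_G \lambda_g^* \, d\mu(g).
\end{equation}
For $x \in X$ the first integral is a Bochner integral, so $X \cdot U \subset X$.
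If the second leg of $U$ lies in $W^*(B)$, the same formulas hold with $B$ in place of $G$.

\begin{proposition}\label{prop:vanish}
Give $K = \cB(\bC, K)$ the column operator space structure.
Let $\Lambda \colon X \to K$ be a completely bounded map such that $\Lambda(\lambda_b x \lambda_b^*) = \lambda_b \Lambda(x)$ for all $b \in B$ and $x \in X$.
Then $\Lambda = 0$.
\end{proposition}

\begin{proof}
Let $Z$ and $Z'$ be the unitaries $W^{10}$ and $W^{01}$ formed for the group $B$ instead of $G$.
Through $W^*(B) \subset W^*(G)$, they are also a $(1,0)$- and a $(0,1)$-corepresentation for $G$.
By~\eqref{eq:calculus}, \eqref{eq:X}, the preceding paragraph, and Lemma~\ref{lem:compact},
\[
  A \cdot Z = X \cdot (W^{01} \boxtimes Z) \subset X, \qquad X \cdot Z' = A \cdot (W^{10} \boxtimes Z') = A.
\]
In particular, we have a completely bounded map
\[
  \Psi = (\id \otimes \Lambda)\alpha_Z \colon A \to \cB(K_Z, K_Z \otimes K).
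\]

Fix $x \in X$ and $\omega \in \cB(K_{Z'})_*$, and put
\[
  a = (\omega \otimes \id)\alpha_{Z'}(x) \in A, \qquad f = (\omega \otimes \id)(Z'^*)\Lambda(x) \in K.
\]
The unitary $U = Z' \boxtimes \Xi \boxtimes Z = Z'_{14}\Xi_{24}Z_{34}$ is a $(0,0)$-corepresentation with last leg in $W^*(B)$.
By~\eqref{eq:classical} and the equivariance of $\Lambda$, we have $(\id \otimes \Lambda)\alpha_U(x) = U^*(1 \otimes \Lambda(x))$.
Applying $\omega$ to the first of the four legs gives
\begin{equation}\label{eq:key}
  (\id \otimes \Psi)\alpha_\Xi(a) = Z_{23}^* \Xi_{13}^* (1 \otimes 1 \otimes f)
\end{equation}
as operators from $K \otimes K_Z$ to $K \otimes K_Z \otimes K$.

Let $k \in \cK(K)$.
By Lemmas~\ref{lem:compact} and~\ref{lem:cocycle}, $(k \otimes 1)\alpha_\Xi(a)$ lies in $\cK(K) \otimes A$.
Its image under $\id \otimes \Psi$ therefore lies in $\cK(K) \otimes \cB(K_Z, K_Z \otimes K)$.
Such an operator sends $\psi_n \otimes \zeta$ to a norm null sequence whenever $(\psi_n)$ is weakly null and $\zeta \in K_Z$.
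Since $Z_{23}$ is unitary and commutes with $k \otimes 1 \otimes 1$, identity~\eqref{eq:key} shows that $f$ satisfies the hypothesis of Lemma~\ref{lem:nonregular}.
So $f = 0$.
As $\omega$ was arbitrary and $Z'$ is unitary, $\Lambda(x) = 0$.
\end{proof}

\subsection{The example}

Let $T$ be the countable coset space of the compact open subgroup $\bZ_p^\times \ltimes \bZ_p$ in $B$.
Consider the restricted product
\[
  L = \{ (g_t)_{t \in T} \in \SL_2(F)^T \mid g_t \in \SL_2(\bZ_p) \text{ for all but finitely many } t \},
\]
topologized so that $\SL_2(\bZ_p)^T$ is a compact open subgroup.
The stabilizers of points of $T$ are open, so $B$ acts continuously on $L$ by permuting the coordinates.
Put
\[
  G = L \rtimes B.
\]
This is a second countable locally compact group, a wreath product of the kind studied in~\cite{Cor19}.

\begin{theorem}\label{thm:example}
The quantum group $G_\Omega$ is not amenable, but every unital $G_\Omega$-C$^*$-algebra has an invariant state.
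In particular, $C(\partial_\FH G_\Omega) = \bC$, whereas $C(\partial_\FH G) \neq \bC$.
\end{theorem}

\begin{proof}
The group $G$ is not amenable, since it contains $\SL_2(F)$ as a closed subgroup.
Hence $C(\partial_\FH G) \neq \bC$ by Theorem~\ref{thm:amen}, and $G_\Omega$ is not amenable by Theorem~\ref{thm:monoidal}(1).

Consider the natural action of $G$ on the compact space $Y = \mathbb{P}^1(F)^T$.
The compact subgroup $\SL_2(\bZ_p)^T$ already acts transitively, so $Y \cong G/P$, where $P$ is the stabilizer of the constant point $o = (\infty)_{t \in T}$.
The group $P$ is the semidirect product of $B$ with the upper triangular elements of $L$.
It is solvable, and so amenable.

Let $\nu_0$ be a probability measure of full support on $\mathbb{P}^1(F)$.
The product measure $\nu = \nu_0^{\otimes T}$ has full support and is $B$-invariant.
As $B$ acts properly on $T$, any finite subset of $T$ is moved off itself by all sufficiently large translations.
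Hence the translations act ergodically on $(Y, \nu)$.
It follows that the representation of $B$ on $L^2(Y, \nu) \ominus \bC 1$ is a multiple of $K$.

Let $A$ be a unital $G_\Omega$-C$^*$-algebra, and $X$ its untwisted system.
Since $P$ is amenable, there is a $P$-invariant state $m$ on $X$.
The formula
\[
  \Phi(x)(g o) = m(\lambda_g^* x \lambda_g) \qquad (x \in X,\ g \in G)
\]
defines a $G$-equivariant ucp map $\Phi \colon X \to C(Y)$.
Let $u \colon L^2(Y, \nu) \to K$ be a bounded $B$-intertwiner.
Regarding $\Phi(x)$ as a multiplication operator and applying it to the vector $1$, we get a map $\Lambda(x) = u\,\Phi(x) 1$ as in Proposition~\ref{prop:vanish}.
So $\Lambda = 0$ for every $u$.

It follows that $\Phi(x)$ is constant almost everywhere, and hence constant.
This says that $m$ is invariant under $\Ad \lambda_g$ for all $g \in G$.
By~\eqref{eq:classical}, $m$ is an invariant state of the $G$-system $X$.
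Lemma~\ref{lem:transfer} now gives an invariant state on $A$, and Theorem~\ref{thm:amen}(1) gives $C(\partial_\FH G_\Omega) = \bC$.
\end{proof}

\begin{remark}
Up to isomorphism, $G_\Omega$ has exactly one boundary, while $G$ has at least two.
Their categories of boundaries are therefore not equivalent by any functor, so in Theorem~\ref{thmC} it is not enough that one of the two quantum groups be regular.
The example also shows that the inclusion $\cI_\bG(X) \subset \cI^w_\bG(X)$ of Remark~\ref{rem:weak} can be strict, already for $X = \bC$.
\end{remark}

\begin{thebibliography}{KKSV22}

\bibitem[BC17]{BC17}
S.~Baaj and J.~Crespo, \emph{\'Equivalence mono\"idale de groupes quantiques et $K$-th\'eorie bivariante}, Bull. Soc. Math. France \textbf{145} (2017), 711--802.

\bibitem[BS93]{BS93}
S.~Baaj and G.~Skandalis, \emph{Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de C$^*$-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 425--488.

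\bibitem[BSV03]{BSV03}
S.~Baaj, G.~Skandalis, and S.~Vaes, \emph{Non-semi-regular quantum groups coming from number theory}, Comm. Math. Phys. \textbf{235} (2003), 139--167.

\bibitem[BGNT21]{BGNT21}
P.~Bieliavsky, V.~Gayral, S.~Neshveyev, and L.~Tuset, \emph{Quantization of subgroups of the affine group}, J. Funct. Anal. \textbf{280} (2021), 108844.

\bibitem[CE77]{CE77}
M.-D.~Choi and E.~G.~Effros, \emph{Injectivity and operator spaces}, J. Funct. Anal. \textbf{24} (1977), 156--209.

\bibitem[Cor19]{Cor19}
Y.~Cornulier, \emph{Locally compact wreath products}, J. Aust. Math. Soc. \textbf{107} (2019), 26--52.

\bibitem[Cra17]{Cra17}
J.~Crann, \emph{Amenability and covariant injectivity of locally compact quantum groups II}, Canad. J. Math. \textbf{69} (2017), 1064--1086.

\bibitem[DC09]{DC09}
K.~De~Commer, \emph{Galois coactions for algebraic and locally compact quantum groups}, Ph.D. thesis, K.U. Leuven, 2009.

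\bibitem[DC11]{DC11}
K.~De~Commer, \emph{Galois objects and cocycle twisting for locally compact quantum groups}, J. Operator Theory \textbf{66} (2011), 59--106.

\bibitem[DR23]{DR23}
J.~De~Ro, \emph{Equivariant injectivity of crossed products}, arXiv:2312.10738.

\bibitem[DRH23]{DRH23}
J.~De~Ro and L.~Hataishi, \emph{Actions of compact and discrete quantum groups on operator systems}, arXiv:2304.14055.

\bibitem[HHN22]{HHN22}
E.~Habbestad, L.~Hataishi, and S.~Neshveyev, \emph{Noncommutative Poisson boundaries and Furstenberg--Hamana boundaries of Drinfeld doubles}, J. Math. Pures Appl. (9) \textbf{159} (2022), 313--347.

\bibitem[Ham79]{Ham79}
M.~Hamana, \emph{Injective envelopes of operator systems}, Publ. Res. Inst. Math. Sci. \textbf{15} (1979), 773--785.

\bibitem[Ham85]{Ham85}
M.~Hamana, \emph{Injective envelopes of C$^*$-dynamical systems}, Tohoku Math. J. (2) \textbf{37} (1985), 463--487.

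\bibitem[Ham11]{Ham11}
M.~Hamana, \emph{Injective envelopes of dynamical systems}, Toyama Math. J. \textbf{34} (2011), 23--86.

\bibitem[HY22]{HY22}
L.~Hataishi and M.~Yamashita, \emph{Injectivity for algebras and categories with quantum symmetry}, arXiv:2205.06663, version of April 2025.

\bibitem[KKSV22]{KKSV22}
M.~Kalantar, P.~Kasprzak, A.~Skalski, and R.~Vergnioux, \emph{Noncommutative Furstenberg boundary}, Anal. PDE \textbf{15} (2022), 795--842.

\bibitem[KK17]{KK17}
M.~Kalantar and M.~Kennedy, \emph{Boundaries of reduced C$^*$-algebras of discrete groups}, J. Reine Angew. Math. \textbf{727} (2017), 247--267.

\bibitem[Kus01]{Kus01}
J.~Kustermans, \emph{Locally compact quantum groups in the universal setting}, Internat. J. Math. \textbf{12} (2001), 289--338.

\bibitem[KV00]{KV00}
J.~Kustermans and S.~Vaes, \emph{Locally compact quantum groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 837--934.

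\bibitem[KV03]{KV03}
J.~Kustermans and S.~Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. \textbf{92} (2003), 68--92.

\bibitem[Mac49]{Mac49}
G.~W.~Mackey, \emph{A theorem of Stone and von Neumann}, Duke Math. J. \textbf{16} (1949), 313--326.

\bibitem[MRW12]{MRW12}
R.~Meyer, S.~Roy, and S.~L.~Woronowicz, \emph{Homomorphisms of quantum groups}, M\"unster J. Math. \textbf{5} (2012), 1--24.

\bibitem[NT14]{NT14}
S.~Neshveyev and L.~Tuset, \emph{Deformation of C$^*$-algebras by cocycles on locally compact quantum groups}, Adv. Math. \textbf{254} (2014), 454--496.

\bibitem[NV10]{NV10}
R.~Nest and C.~Voigt, \emph{Equivariant Poincar\'e duality for quantum group actions}, J. Funct. Anal. \textbf{258} (2010), 1466--1503.

\bibitem[Sta13]{Sta13}
P.~Stachura, \emph{On the quantum `$ax+b$' group}, J. Geom. Phys. \textbf{73} (2013), 125--149.

\end{thebibliography}

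\end{document}
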